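\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Pro}{\operatorname{Pr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\Al}{\textup{\textsf{A}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The exact threshold for nilpotent Hall $\pi$-subgroups]
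{Classes of $\pi$-elements and the exact threshold\\ for nilpotent Hall $\pi$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a finite group $G$ and a set of primes $\pi$, let $\dd_\pi(G)$ be the
number of conjugacy classes of $\pi$-elements of $G$ divided by $|G|_\pi$.
Let $p<q$ be the two smallest primes in $\pi$. We prove that $G$ has a
nilpotent Hall $\pi$-subgroup as soon as $\dd_\pi(G)$ exceeds $(p+q)/(2pq)$
for odd $p$, or $(q+3)/(4q)$ for $p=2$. The proof does not use the
classification of finite simple groups. The bound is exact for every finite
$\pi$, which answers a question of Hung, Mar\'oti and Mart\'inez for these
sets. Using the classification, we describe the groups that attain the bound
and determine the infinite sets $\pi$ for which it remains exact.
\end{abstract}

\maketitle

\section{Introduction}

A finite group with many conjugacy classes is close to being abelian. This is
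usually expressed through the commuting probability $\Pro(G)=k(G)/|G|$, where
$k(G)$ is the class number of $G$. Gustafson \cite{Gustafson} showed that
$\Pro(G)\le 5/8$ for non-abelian $G$. By Guralnick and Robinson
\cite[Lemma 2]{GR}, a non-nilpotent group satisfies $\Pro(G)\le 1/p$, where
$p$ is the least prime divisor of its order.

These results have analogues for a set of primes $\pi$. Write $n_\pi$ for the
$\pi$-part of an integer $n$, write $k_\pi(G)$ for the number of classes of
$\pi$-elements of $G$, and put
\[
\dd_\pi(G):=k_\pi(G)/|G|_\pi .
\]
Mar\'oti and Nguyen \cite{MN} proved that $\dd_\pi(G)>5/8$ forces an abelian
Hall $\pi$-subgroup. Hung, Mar\'oti and Mart\'inez \cite[Theorem 1.1]{HMM}
went further. With $p$ the smallest prime in $\pi$, they obtained a nilpotent
Hall $\pi$-subgroup when $\dd_\pi(G)>1/p$, and an abelian one when
$\dd_\pi(G)>(p^2+p-1)/p^3$. For odd $p$ their proof depends on the
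classification of finite simple groups.

The second of these bounds is optimal for every $\pi$, but the first is not.
In \cite[Section 6]{HMM} it is asked what the exact bound is when $\pi$
consists of odd primes. In other words, if $\cN_\pi$ denotes the class of
finite groups with a nilpotent Hall $\pi$-subgroup, one wants to know
\[
c(\pi):=\sup\{\dd_\pi(G)\mid G\notin\cN_\pi\}.
\]
By Sylow's theorem we may suppose that $|\pi|\ge2$. Throughout the paper
$p<q$ are the two smallest members of $\pi$, and
\[
b(\pi):=b(p,q):=
\begin{cases}
\dfrac{p+q}{2pq} & \text{if } p>2,\\[3mm]
\dfrac{q+3}{4q} & \text{if } p=2.
\end{cases}
\]

\begin{thm}\label{thm:main}
Let $\pi$ be a set of at least two primes and let $G$ be a finite group with
$\dd_\pi(G)>b(\pi)$. Then $G$ has a nilpotent Hall $\pi$-subgroup $H$. Its
derived subgroup is a $p$-group, of order at most $p$ if $p\ge5$, at most $9$
if $p=3$, and less than $q$ if $p=2$. Moreover, $c(\pi)=b(\pi)$ whenever $\pi$
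is finite or contains $2$.
\end{thm}

The proof is independent of the classification. We have $b(\pi)<1/p$ unless
$(p,q)=(2,3)$, and $b(\pi)$ tends to $1/(2p)$ as $q$ grows. For a finite set
of odd primes the bound is attained by infinitely many groups $\PSL(2,r)$
having no Hall $\pi$-subgroup at all. For such sets, $b(\pi)$ is therefore
also the exact threshold for the mere existence of a Hall $\pi$-subgroup.

Let $n(p)$ be the prime following $p$. It was tentatively suggested in
\cite[Section 6]{HMM} that $1/p$ could be lowered to
$f(p):=(n(p)+p^2-1)/(p^2n(p))$. Theorem \ref{thm:main} decides this.

\begin{cor}\label{cor:f}
The largest value of $c(\pi)$ over the sets $\pi$ with smallest member $p$ is
$b(p,n(p))$. The condition $\dd_\pi(G)>f(p)$ implies $G\in\cN_\pi$ for all
such $\pi$ and all $G$ if and only if $p=2$ or $p+2$ is prime.
\end{cor}

Several related criteria are known. Tong-Viet \cite{TV} obtained normal
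$\pi$-complements from lower bounds on $\dd_\pi(G)$, and Schroeder
\cite{Schroeder} obtained $p$-solvability from lower bounds on $\dd_{p'}(G)$.
Mart\'inez \cite{Martinez} detected normal abelian Hall subgroups by the
probability that two $\pi$-elements commute. A characterization of $\cN_\pi$
by class sizes is given in \cite{BFM}.

Our main tool is a counting inequality valid in all finite groups
(Proposition \ref{pro:count}). For a prime $s$ and $P\in\Syl_s(G)$, set
$e_s(G):=|\bN_G(P):\bC_G(P)|$. For two primes the inequality takes the
following form.

\begin{thm}\label{thm:two}
Let $s\ne t$ be primes and let $G$ be a finite group without a nilpotent Hall
$\{s,t\}$-subgroup. Then
\[
\dd_{\{s,t\}}(G)\le\frac1{st}\left(1+\frac{s-1}{e_s(G)}+\frac{t-1}{e_t(G)}\right),
\]
and equality holds if $|G|_{\{s,t\}}=st$.
\end{thm}

The two remaining results do use the classification. The first shows that
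there are only three kinds of extremal groups.

\begin{thm}\label{thm:extremal}
Suppose that $G\notin\cN_\pi$ and $\dd_\pi(G)=b(\pi)$. Let
$\overline G=G/\bO_{\pi'}(G)$ and $X=\overline G/\bZ(\overline G)$. Then one
of the following holds.
\begin{enumerate}[\rm(i)]
\item $p=2$ and $X$ is dihedral of order $2q$.
\item $(p,q)=(3,7)$ and $X$ is the Frobenius group of order $21$.
\item $p>2$ and $X$ is almost simple with socle $\PSL(2,r)$, where
\begin{equation}\label{eq:r}
r_\pi=1\quad\text{and}\quad\{(r-1)_\pi,(r+1)_\pi\}=\{p,q\}.
\end{equation}
\end{enumerate}
\end{thm}

For a given group only finitely many primes of $\pi$ matter. Still, one may
ask whether $c(\pi)=b(\pi)$ for infinite sets of odd primes as well. This is
false in general, and we determine exactly when it holds.

\begin{thm}\label{thm:infinite}
Let $\pi$ be any set of at least two odd primes.
\begin{enumerate}[\rm(i)]
\item We have $c(\pi)=b(\pi)$ if and only if $(p,q)=(3,7)$ or some prime power
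$r$ satisfies \eqref{eq:r}.
\item If $\pi$ is the set of all primes other than $2$ and $3$, then
$c(\pi)=1/7<6/35=b(\pi)$. The value $1/7$ is attained by $\PSL(3,4)$.
\end{enumerate}
\end{thm}

Section \ref{sec:prob} bounds the commuting probability of non-nilpotent
groups. Section \ref{sec:Hall} collects facts on Hall subgroups and contains
the counting inequality. In Section \ref{sec:reduce} we reduce to simple
groups and prove the bound in Theorem \ref{thm:main}. Section
\ref{sec:simple} studies the simple groups near the threshold and proves
Theorem \ref{thm:extremal}. Sharpness, Corollary \ref{cor:f} and Theorem
\ref{thm:infinite} are treated in Section \ref{sec:examples}. All groups are
finite, apart from the algebraic groups in Section \ref{sec:simple}.

\section{Commuting probability}\label{sec:prob}

Following \cite{HMM}, for a prime $t$ we use the decreasing function
\[
g_t(x):=\frac{1}{t^2}\left(1+\frac{t^2-1}{x}\right).
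\]

\begin{lem}\label{lem:Pr}
Let $H$ be a group.
\begin{enumerate}[\rm(i)]
\item $\Pro(H)\le\Pro(X)$ for every section $X$ of $H$.
\item If no prime less than $t$ divides $|H|$, then $\Pro(H)\le g_t(|H'|)$.
Equality holds only if all non-linear irreducible characters of $H$ have
degree $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is due to Gallagher \cite{Gallagher}; see also \cite[Lemma 2]{GR}.
Part (ii), which is essentially \cite[Lemma 2.2]{HMM}, is a rearrangement of
\[
|H|=\sum_{\chi\in\Irr(H)}\chi(1)^2\ge|H:H'|+t^2\bigl(k(H)-|H:H'|\bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:b}
If $s<t$ belong to $\pi$, then $b(s,t)\le b(\pi)$, with equality only for
$(s,t)=(p,q)$. Also,
\[
\frac1q+\frac1{q^2}\le b(\pi)\le\frac1p .
\]
\end{lem}

\begin{proof}
We have $s\ge p$ and $t\ge q$. The functions $\frac1{2s}+\frac1{2t}$ and
$\frac14+\frac3{4t}$ are strictly decreasing in their variables, and at $s=2$
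the first is smaller than the second. This gives the first assertion. The
bound $b(\pi)\le1/p$ is clear. Finally, $b(\pi)-1/q$ equals
$(q-p)/(2pq)\ge1/(pq)$ if $p>2$ and equals $(q-1)/(4q)$ if $p=2$. Both
quantities exceed $1/q^2$.
\end{proof}

For distinct primes $s,t$, let $m$ be the least power of $s$ with $m>1$ and
$m\equiv1\pmod t$. Denote by $\Fr(s,t)$ the Frobenius group with elementary
abelian kernel of order $m$ and complement of order $t$. It has $t+(m-1)/t$
classes, so $\Pro(\Fr(s,t))=g_t(m)$.

\begin{lem}\label{lem:Frob}
We have $\Pro(\Fr(s,t))\le b(\{s,t\})$, with equality if and only if $t=2$ or
$(s,t)=(7,3)$.
\end{lem}

\begin{proof}
If $t=2$, then $m=s$ and $g_2(s)=b(2,s)$. If $s=2$, then
$g_t(m)\le g_t(t+1)=1/t<b(2,t)$. If $s$ and $t$ are odd, then $m\ge2t+1$, and
\[
b(\{s,t\})-g_t(m)\ge\frac1{2t}+\frac1{2m}-g_t(m)
=\frac{(t-2)m-t^2+2}{2t^2m}\ge\frac{t-3}{2tm}\ge0 .
\]
Equality holds throughout exactly when $t=3$ and $m=s=7$.
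\end{proof}

\begin{lem}\label{lem:Schmidt}
Every non-nilpotent group has a section isomorphic to some $\Fr(s,t)$.
\end{lem}

\begin{proof}
Take a non-nilpotent section $X$ of least order. Then $\bZ(X)=1$ and all
proper subgroups of $X$ are nilpotent. By the structure of minimal
non-nilpotent groups \cite[Satz III.5.2]{Huppert},
$X=U\rtimes\langle y\rangle$ for an $s$-group $U$ and a $t$-element $y$, with
$\Phi(U)\langle y^t\rangle\le\bZ(X)=1$. By Maschke's theorem and minimality,
$y$ acts irreducibly on $U$. Hence $X\cong\Fr(s,t)$.
\end{proof}

\section{Hall $\pi$-subgroups}\label{sec:Hall}

\subsection{Known results}

Parts (i) and (ii) of the next lemma go back to Robinson; see
\cite[Proposition 5]{MN} and its proof. Part (iii) is
\cite[Lemma 2.3]{FG}. All three have elementary proofs.

\begin{lem}\label{lem:basic}
Let $G$ be a group and $\sigma$ a set of primes.
\begin{enumerate}[\rm(i)]
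\item If $s\notin\sigma$ is a prime, then
$k_{\sigma\cup\{s\}}(G)=\sum_y k_s(\bC_G(y))$, where $y$ runs over
representatives of the classes of $\sigma$-elements of $G$.
\item If $\sigma\subseteq\pi$, then $\dd_\pi(G)\le\dd_\sigma(G)\le1$.
\item If $N\trianglelefteq G$, then $\dd_\pi(G)\le\dd_\pi(N)\dd_\pi(G/N)$.
\end{enumerate}
\end{lem}

The class $\cN_\pi$ is closed under normal subgroups, quotients and direct
products. Let $\cD_\pi$ be the class of groups having a Hall $\pi$-subgroup
that contains a conjugate of every $\pi$-subgroup.

\begin{lem}\label{lem:D}
Let $G$ be a group.
\begin{enumerate}[\rm(i)]
\item If $G\in\cN_\pi$, then $G\in\cD_\pi$.
\item If every chief factor of $G$ lies in $\cN_\pi$, then $G\in\cD_\pi$.
\item If $G\in\cD_\pi$ and $H$ is a Hall $\pi$-subgroup, then
$\dd_\pi(G)\le\Pro(H)$. Equality holds only if any two $G$-conjugate elements
of $H$ are $H$-conjugate.
\end{enumerate}
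\end{lem}

\begin{proof}
Part (i) is Wielandt's theorem \cite{Wielandt}. Hall
\cite[Theorem D5]{Hall} proved that if $N\trianglelefteq G$ lies in $\cN_\pi$,
and $G/N$ lies in $\cD_\pi$ and has solvable Hall $\pi$-subgroups, then $G$
lies in $\cD_\pi$ and has solvable Hall $\pi$-subgroups. Induction along a
chief series gives (ii). For (iii), the natural map from the classes of $H$ to
the classes of $\pi$-elements of $G$ is onto, as in \cite[Lemma 3.1]{HMM}.
\end{proof}

\subsection{A counting inequality}

We first treat one prime. Similar orbit counts appear in \cite{MN} and
\cite[Proposition 4.7]{HMM}.

\begin{lem}\label{lem:one}
For every group $G$ and every prime $s$,
\[
\dd_s(G)\le\frac1s\left(1+\frac{s-1}{e_s(G)}\right).
\]
\end{lem}

\begin{proof}
Let $P\in\Syl_s(G)$ and $e=e_s(G)$. Every class of $s$-elements meets $P$, so
$k_s(G)$ is at most the number of orbits of $\bN_G(P)/\bC_G(P)$ on $P$. A
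non-identity element of this group fixes a proper subgroup of $P$. The
orbit-counting lemma gives $k_s(G)\le\bigl(|P|+(e-1)|P|/s\bigr)/e$, which is
the claim.
\end{proof}

In the proof of \cite[Theorem 1]{MN}, elements are separated according to
whether they centralize a Sylow $3$-subgroup. We start from the same division.
The new step is to apply Lemma \ref{lem:one} inside each centralizer, and to
sum the resulting terms using the action of $\bN_G(P)$ on the classes of
$\bC_G(P)$.

\begin{pro}\label{pro:count}
Let $G$ be a group, $\sigma$ a set of primes, $s\notin\sigma$ a prime and
$P\in\Syl_s(G)$. Then
\[
\dd_{\sigma\cup\{s\}}(G)\le\frac1s\left(\dd_\sigma(G)+
\frac{s-1}{e_s(G)}\cdot\frac{k_\sigma(\bC_G(P))}{|G|_\sigma}\right).
\]
\end{pro}

\begin{proof}
Put $N=\bN_G(P)$, $C=\bC_G(P)$ and $e=|N:C|$. Choose a set $Y$ of
representatives of the classes of $\sigma$-elements of $G$, taking the
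representative in $C$ whenever the class meets $C$.

If $y\in Y\setminus C$, then $\bC_G(y)$ contains no Sylow $s$-subgroup of $G$.
Thus
\[
k_s(\bC_G(y))\le|\bC_G(y)|_s\le|P|/s .
\]
If $y\in Y\cap C$, then $P\in\Syl_s(\bC_G(y))$, and
$e(y):=e_s(\bC_G(y))$ equals $|\bC_N(y):\bC_C(y)|$. By Lemma \ref{lem:one},
\[
k_s(\bC_G(y))\le\frac{|P|}{s}\left(1+\frac{s-1}{e(y)}\right).
\]
Adding these inequalities and using Lemma \ref{lem:basic}(i), we get
\begin{equation}\label{eq:sum}
k_{\sigma\cup\{s\}}(G)\le\frac{|P|}{s}\left(k_\sigma(G)+(s-1)\sum_{y\in Y\cap C}\frac1{e(y)}\right).
\end{equation}

Let $y\in Y\cap C$. Since $C\trianglelefteq N$, the class $y^N$ is a union of
classes of $C$, all of the same size. Their number is
\[
\frac{|N:\bC_N(y)|}{|C:\bC_C(y)|}=\frac{e}{e(y)} .
\]
The sets $y^N$ for $y\in Y\cap C$ are pairwise disjoint and consist of
$\sigma$-elements. Therefore $\sum_{y\in Y\cap C}e/e(y)\le k_\sigma(C)$.
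Substitute this in \eqref{eq:sum} and divide by $|P|\,|G|_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $P\in\Syl_s(G)$. By hypothesis $\bC_G(P)$ contains no Sylow $t$-subgroup
of $G$, so $k_t(\bC_G(P))\le|G|_t/t$. Apply Proposition \ref{pro:count} with
$\sigma=\{t\}$, and bound $\dd_t(G)$ by Lemma \ref{lem:one}. This gives the
inequality. If $|G|_{\{s,t\}}=st$, then $G$ has no element of order $st$, and
for $u\in\{s,t\}$ it has $(u-1)/e_u(G)$ classes of elements of order $u$. So
equality holds.
\end{proof}

\section{Reducing to simple groups}\label{sec:reduce}

The following reduction is a quantitative form of
\cite[Proposition 4.5]{HMM}.

\begin{pro}\label{pro:reduce}
If $G\notin\cN_\pi$, then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $G$ has a chief factor $S^n$, where $S\notin\cN_\pi$ is non-abelian
simple, and $\dd_\pi(G)\le\dd_\pi(S)^n$.
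\item $G\in\cD_\pi$, a Hall $\pi$-subgroup $H$ of $G$ has a section $\Fr(s,t)$
with $s,t\in\pi$, and $\dd_\pi(G)\le\Pro(H)\le\Pro(\Fr(s,t))$.
\end{enumerate}
In particular, $c(\pi)$ is the supremum of $\dd_\pi(X)$ over the groups
$X=\Fr(s,t)$ with $s,t\in\pi$ and the simple groups $X\notin\cN_\pi$.
\end{pro}

\begin{proof}
A chief factor outside $\cN_\pi$ has the form $S^n$ with $S\notin\cN_\pi$
non-abelian simple. If there is one, Lemma \ref{lem:basic} gives (a).
Otherwise $G\in\cD_\pi$ by Lemma \ref{lem:D}(ii). Its Hall $\pi$-subgroups are
not nilpotent, so (b) follows from Lemmas \ref{lem:Schmidt},
\ref{lem:D}(iii) and \ref{lem:Pr}(i).
\end{proof}

The simple groups can now be handled all at once.

\begin{thm}\label{thm:bound}
If $G\notin\cN_\pi$, then $\dd_\pi(G)\le b(\pi)$. If $G$ is also simple, then
$\dd_\pi(G)\le(p+q)/(2pq)$, even when $p=2$.
\end{thm}

\begin{proof}
Removing from $\pi$ the primes that do not divide $|G|$ affects neither
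$\dd_\pi(G)$ nor the hypothesis. It leaves at least two primes, and it does
not increase either bound (see Lemma \ref{lem:b}). So we may take $\pi$ finite
and argue by induction on $|\pi|$, for all groups simultaneously.

We have $(p+q)/(2pq)\le b(\pi)$. By Proposition \ref{pro:reduce} and Lemmas
\ref{lem:b} and \ref{lem:Frob}, it therefore suffices to prove the second
assertion. Thus let $G$ be non-abelian simple. As above, we may assume that
every prime in $\pi$ divides $|G|$. Burnside's normal complement theorem gives
$e_p(G)\ge2$ and $e_q(G)\ge2$.

Let $\sigma=\pi\setminus\{q\}$, $Q\in\Syl_q(G)$ and $C=\bC_G(Q)$. We claim
that
\begin{equation}\label{eq:claim}
k_\sigma(C)\le|G|_\sigma/p .
\end{equation}
If $|C|_\sigma<|G|_\sigma$, this follows from $k_\sigma(C)\le|C|_\sigma$.
Suppose that $|C|_\sigma=|G|_\sigma$. A nilpotent Hall $\sigma$-subgroup $K$
of $C$ would yield the nilpotent Hall $\pi$-subgroup $K\times Q$ of $G$. Hence
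$C\notin\cN_\sigma$, and in particular $|\sigma|\ge2$. By induction,
$\dd_\sigma(C)\le b(\sigma)\le1/p$. This proves \eqref{eq:claim}.

By Lemmas \ref{lem:basic}(ii) and \ref{lem:one} we have
$\dd_\sigma(G)\le\dd_p(G)\le(p+1)/(2p)$. Proposition \ref{pro:count}, applied
with $s=q$, now gives
\[
\dd_\pi(G)\le\frac1q\left(\frac{p+1}{2p}+\frac{q-1}{2}\cdot\frac1p\right)=\frac{p+q}{2pq}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, apart from sharpness]
By Theorem \ref{thm:bound}, $G$ has a nilpotent Hall $\pi$-subgroup $H$. By
Lemma \ref{lem:D}, $\Pro(H)\ge\dd_\pi(G)>b(\pi)$. If the Sylow $s$-subgroup of
$H$ were non-abelian for some $s\ge q$, then Lemmas \ref{lem:Pr} and
\ref{lem:b} would give
\[
\Pro(H)\le g_s(s)<\frac1s+\frac1{s^2}\le b(\pi).
\]
So $H'$ is a $p$-group. Moreover,
\begin{equation}\label{eq:derived}
g_p(|H'|)\ge\dd_\pi(G)>b(\pi).
\end{equation}
If $p=2$, then $b(\pi)=g_2(q)$ and hence $|H'|<q$. If $p$ is odd, then
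$b(\pi)>1/(2p)$. The stated bounds follow because $g_3(27)=35/243<1/6$, and
$g_p(p^2)<2/p^2<1/(2p)$ for $p\ge5$.
\end{proof}

Since $g_p(p+1)=1/p$ and $g_p(p)=(p^2+p-1)/p^3$, inequality
\eqref{eq:derived} also recovers all the assertions of
\cite[Theorem 1.1]{HMM}, now without the classification.

\section{Simple groups}\label{sec:simple}

We begin with the family that attains the bound. The first lemma does not need
the classification.

\begin{lem}\label{lem:PSL2}
Let $2\notin\pi$ and let $r$ be a prime power with $r_\pi=1$. Suppose that
$A=(r-1)_\pi$ and $B=(r+1)_\pi$ both exceed $1$. Then $S=\PSL(2,r)$ has no
Hall $\pi$-subgroup, and
\[
\dd_\pi(S)=\frac12\left(\frac1A+\frac1B\right).
\]
This equals $b(\pi)$ if $\{A,B\}=\{p,q\}$, and is at most
$\frac12\bigl(\frac1p+\frac1{q+1}\bigr)$ otherwise.
\end{lem}

\begin{proof}
We use the subgroup structure of $S$ from \cite[Section II.8]{Huppert}. We
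have $|S|_\pi=AB$. Every $\pi$-subgroup is cyclic of order dividing $A$ or
$B$, so none is a Hall $\pi$-subgroup. Fix cyclic subgroups of orders $A$ and
$B$. Each non-trivial class of $\pi$-elements meets exactly one of them, and
does so in a pair $\{x,x^{-1}\}$. Thus $k_\pi(S)=1+(A-1)/2+(B-1)/2=(A+B)/2$.
Finally, $A$ and $B$ are coprime $\pi$-numbers, so the smaller is at least $p$
and the larger is at least $q$. The last assertion follows.
\end{proof}

Theorem \ref{thm:two} shows that a simple group can be near the threshold only
if two of the numbers $e_s$ are equal to $2$.

\begin{thm}\label{thm:22}
Let $S$ be a non-abelian simple group and let $s\ne t$ be odd primes with
$e_s(S)=e_t(S)=2$. If $S\notin\cN_{\{s,t\}}$, then $S\cong\PSL(2,r)$ for some
prime power $r$.
\end{thm}

\begin{proof}
Throughout, $u$ stands for either of $s,t$. Let $U\in\Syl_u(S)$. The index
$|U:\bZ(U)|$ divides $e_u(S)=2$, so $U$ is abelian. Smith and Tyrer \cite{ST}
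proved that in a perfect group, an abelian Sylow subgroup of odd order whose
centralizer has index $2$ in its normalizer is cyclic. Hence $U$ is cyclic,
and $\bN_S(U)$ acts on it by inversion. By Burnside's fusion lemma, an element
$x$ of order $u$ is conjugate to $x^j$ only if $j\equiv\pm1\pmod u$, and $S$
has exactly $(u-1)/2$ classes of elements of order $u$.

If $S=\Al_n$, then $n<2u$, and the elements of order $u$ form at most two
classes. So $\{s,t\}=\{3,5\}$ and $S=\Al_5\cong\PSL(2,4)$.

Suppose that $S$ is sporadic or the Tits group. By \cite{Atlas}, no prime
$u\ge7$ has the properties just found, so $\{s,t\}=\{3,5\}$. Only $J_1$ has
cyclic Sylow $3$-subgroups, and it has a cyclic Hall subgroup of order $15$.
This is against the hypothesis.

It remains to exclude the groups of Lie type other than $\PSL(2,r)$. We refer
to \cite[Chapters 21--25]{MT} for the standard facts below. Write
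$S=G/\bZ(G)$ with $G=\bG^F$ quasisimple and $\bG$ simple and simply connected.
Let $r$ be the field parameter, as in the notation $\SU(n,r)$, ${}^3D_4(r)$,
${}^2B_2(r)$. The Sylow subgroups in the defining characteristic are not
cyclic, so $u\nmid r$. As $U$ is cyclic, $u$ does not divide the order of the
Schur multiplier of $S$, and so $u\nmid|\bZ(G)|$. Thus $G$ has cyclic Sylow
$u$-subgroups and has no cyclic Hall $\{s,t\}$-subgroup.

A suitable power of $F$ acts on a maximally split torus of $\bG$ as
$z\mapsto z^m$. Here $m=r$ for the untwisted, Suzuki and Ree groups, $m=r^2$
for ${}^2D_n$ and ${}^2E_6$, and $m=r^3$ for ${}^3D_4$. An element $x\in G$ of
order $u$ is $\bG$-conjugate into this torus and is fixed by $F$. It is
therefore $\bG$-conjugate to $x^m$. For $G=\SU(n,r)$ the same holds with
$m=-r$, by considering eigenvalues. Since $\bC_{\bG}(x)$ is connected, the
Lang--Steinberg theorem shows that $x$ and $x^m$ are conjugate in $G$.
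Consequently
\begin{equation}\label{eq:m}
u\mid m^2-1 .
\end{equation}

Assume first that $G$ is not a Suzuki or Ree group. Let $d(u)$ be the order of
$r$ modulo $u$. If the cyclotomic polynomial $\Phi_d$ occurs with multiplicity
$a$ in the order polynomial of $G$, then a Sylow $d$-torus provides a direct
product of $a$ cyclic groups of order $\Phi_d(r)$ in $G$. Hence $\Phi_{d(u)}$
has multiplicity at most $1$. We combine this with \eqref{eq:m}.
\begin{itemize}
\item Let $G$ be untwisted, of rank at least $2$. Then $d(u)\le2$. The
multiplicity of $\Phi_1$ is the rank. That of $\Phi_2$ is the number of even
degrees of the Weyl group, which is at least $2$ except in type $A_2$. So
$G=\SL(3,r)$ and $d(s)=d(t)=2$.
\item Let $G=\SU(n,r)$ with $n\ge3$. Then $d(u)\le2$, and $\Phi_1,\Phi_2$ have
multiplicities $\lfloor n/2\rfloor$ and $n-1$. So $n=3$ and $d(s)=d(t)=1$.
\item Let $G$ have type ${}^2D_n$ with $n\ge4$. Then $d(u)\in\{1,2,4\}$. Both
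$\Phi_1$ and $\Phi_2$ are repeated factors, and so is $\Phi_4$ if $n\ge5$. So
$n=4$ and $d(s)=d(t)=4$.
\item In type ${}^2E_6$ we have $d(u)\mid4$, and $\Phi_1,\Phi_2,\Phi_4$ are
all repeated. In type ${}^3D_4$ we have $d(u)\mid6$, and
$\Phi_1,\Phi_2,\Phi_3,\Phi_6$ are all repeated. Neither type can occur.
\end{itemize}
In the three surviving cases, $|G|$ is respectively
\begin{gather*}
r^3(r^2-1)(r^3-1),\qquad r^3(r^2-1)(r^3+1),\\
r^{12}(r^2-1)(r^4-1)(r^6-1)(r^4+1).
\end{gather*}
In each case $|G|_{\{s,t\}}$ divides $\Phi_d(r)$, where $d=d(s)=d(t)$. So $G$
has a cyclic Hall $\{s,t\}$-subgroup, a contradiction.

Finally, let $G$ be a Suzuki or Ree group, so that $u\mid r^2-1$. The group
${}^2F_4(r)$ contains $C_{r-1}\times C_{r-1}$ and $C_{r+1}\times C_{r+1}$, and
is excluded. The order of ${}^2B_2(r)$ is coprime to $r+1$. In ${}^2G_2(r)$
with $r\ge27$, an odd prime $u$ dividing $r+1$ has $e_u=6$; see \cite{Ward}.
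So in these last two families both $s$ and $t$ divide $r-1$. The orders are
$r^2(r-1)(r^2+1)$ and $r^3(r-1)(r^3+1)$, so the cyclic torus of order $r-1$
contains a Hall $\{s,t\}$-subgroup. This contradiction completes the proof.
\end{proof}

For odd primes $s<t$ put
\[
b^*(s,t):=\frac1{st}\left(1+\frac{s-1}3+\frac{t-1}2\right)=\frac1{2s}+\frac1{3t}+\frac1{6st}.
\]
This is decreasing in $s$ and in $t$, and is strictly less than $b(s,t)$.

\begin{pro}\label{pro:simple}
Let $2\notin\pi$ and let $S\notin\cN_\pi$ be simple. Then one of the following
holds.
\begin{enumerate}[\rm(a)]
\item $S\cong\PSL(2,r)$, where $r_\pi=1$ and both $(r-1)_\pi$ and $(r+1)_\pi$
exceed $1$.
\item There are $s<t$ in $\pi$ with $S\notin\cN_{\{s,t\}}$ and
$(e_s(S),e_t(S))\ne(2,2)$. In this case
$\dd_\pi(S)\le b^*(s,t)\le b^*(p,q)$.
\end{enumerate}
\end{pro}

\begin{proof}
Call a pair $\{s,t\}\subseteq\pi$ \emph{bad} if $S\notin\cN_{\{s,t\}}$.
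Moret\'o \cite{Moreto} showed that a group lies in $\cN_\pi$ if it lies in
$\cN_\tau$ for all two-element subsets $\tau$ of $\pi$; see also
\cite[Lemma 4.3]{HMM}. So a bad pair exists. Both of its primes divide $|S|$,
whence $e_s(S),e_t(S)\ge2$ by Burnside's theorem. If one of these numbers
exceeds $2$, then Theorem \ref{thm:two} gives (b).

Otherwise $e_s(S)=e_t(S)=2$ for every bad pair, and $S\cong\PSL(2,r)$ by
Theorem \ref{thm:22}. We take $r=4$ if $S\cong\Al_5$. Let $\ell$ be the prime
dividing $r$, and suppose that $\ell\in\pi$. Then $r\ge7$ is odd and
$e_\ell(S)=(r-1)/2\ge3$. Choose a prime $u\ne\ell$ in $\pi$ dividing $|S|$.
The pair $\{\ell,u\}$ is bad, since $S$ has no element of order $\ell u$. This
is a contradiction, so $r_\pi=1$. Neither $(r-1)_\pi$ nor $(r+1)_\pi$ is $1$,
or else $S$ would have a cyclic Hall $\pi$-subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
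The Schur--Zassenhaus theorem shows that $\overline G\notin\cN_\pi$. Thus
$\dd_\pi(\overline G)=b(\pi)$, by Lemma \ref{lem:basic} and Theorem
\ref{thm:bound}. So we may assume that $\bO_{\pi'}(G)=1$. We consider the two
cases of Proposition \ref{pro:reduce}.

In case (a), let $L/K\cong S^n$ be the chief factor. From
$b(\pi)\le\dd_\pi(S)^n\le b(\pi)^n$ we get $n=1$ and $\dd_\pi(S)=b(\pi)$. The
second assertion of Theorem \ref{thm:bound} forces $p>2$. By Proposition
\ref{pro:simple} and Lemma \ref{lem:PSL2}, $S\cong\PSL(2,r)$ with $r$ as in
\eqref{eq:r}.

Let $M=\bC_G(L/K)$. Then $G/M$ is almost simple with socle $S$, so it is not
in $\cN_\pi$. Now
\[
b(\pi)\le\dd_\pi(M)\dd_\pi(G/M)\le\dd_\pi(M)\,b(\pi),
\]
which gives $\dd_\pi(M)=1$ and $\dd_\pi(G/M)=\dd_\pi(G)$. By
\cite[Proposition 7]{MN}, the first equality means that $M$ has a normal
$\pi$-complement and an abelian Hall $\pi$-subgroup. As $\bO_{\pi'}(G)=1$, the
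group $M$ is an abelian $\pi$-group. The second equality then reads
$k_\pi(G)=|M|\,k_\pi(G/M)$. Choose cosets of $M$ representing the classes of
$\pi$-elements of $G/M$. Their union has $|M|\,k_\pi(G/M)$ elements and meets
every class of $\pi$-elements of $G$. So no two of these elements are
conjugate in $G$. In particular $M$ is central. Hence $M=\bZ(G)$, and (iii)
holds.

In case (b), we have
\[
b(\pi)=\dd_\pi(G)\le\Pro(H)\le\Pro(\Fr(s,t))\le b(\{s,t\})\le b(\pi),
\]
so equality holds throughout. By Lemma \ref{lem:D}(iii), $G$-conjugate
elements of $H$ are $H$-conjugate. Together with $G\in\cD_\pi$, this gives a
normal $\pi$-complement by the Brauer--Suzuki theorem
\cite[Theorem 8.22]{Isaacs}. Therefore $G=H$. By Lemmas \ref{lem:b} and
\ref{lem:Frob}, $(s,t)=(q,p)$, and either $p=2$ or $(p,q)=(3,7)$. In both
cases $b(\pi)=g_p(q)$, and $q$ divides $|G'|$. Lemma \ref{lem:Pr}(ii) now
shows that $|G'|=q$ and that all non-linear irreducible characters of $G$ have
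degree $p$.

Since $G$ is not nilpotent, $T=\bC_G(G')$ is a proper subgroup. It is the
stabilizer of every non-trivial character in $\Irr(G')$. So each
$\psi\in\Irr(T)$ that is non-trivial on $G'$ induces irreducibly to $G$, and
$|G:T|\psi(1)=p$. It follows that $T$ is abelian of index $p$. For
$g\in G\setminus T$, the map $x\mapsto[x,g]$ is a homomorphism from $T$ onto
$G'$ with kernel $\bZ(G)$. Hence $G/\bZ(G)$ has order $pq$. It is non-abelian
because $G$ is not nilpotent, so (i) or (ii) holds.
\end{proof}

\section{Examples and further discussion}\label{sec:examples}

We first finish the proof of Theorem \ref{thm:main} by showing that the bound
is attained. If $2\in\pi$, the dihedral group $\Fr(q,2)$ of order $2q$ lies
outside $\cN_\pi$ and has $\dd_\pi=b(\pi)$.

Now let $\pi$ be a finite set of odd primes. By Dirichlet's theorem there are
infinitely many primes $r\notin\pi$ with
\[
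r\equiv p+1\pmod{p^2},\qquad r\equiv q-1\pmod{q^2},
\]
and $r\equiv2\pmod\ell$ for all $\ell\in\pi\setminus\{p,q\}$. Each such $\ell$
is at least $7$, so it does not divide $r^2-1$. Thus $(r-1)_\pi=p$ and
$(r+1)_\pi=q$. By Lemma \ref{lem:PSL2}, the group $\PSL(2,r)$ has no Hall
$\pi$-subgroup and $\dd_\pi(\PSL(2,r))=b(\pi)$. This completes the proof of
Theorem \ref{thm:main}.

The bounds on $|H'|$ in that theorem are also sharp. For $p\ge5$, take a
non-abelian group of order $p^3$. For $p=3$ and $q\ge13$, take $C_3\wr C_3$,
whose commuting probability is $17/81>b(3,q)$. For $p=2$, take dihedral
$2$-groups $H$, which satisfy $\Pro(H)=g_2(|H'|)$.

\begin{proof}[Proof of Corollary \ref{cor:f}]
Write $n=n(p)$. By Theorem \ref{thm:main} and Lemma \ref{lem:b}, we have
$c(\pi)\le b(p,n)$, with equality for $\pi=\{p,n\}$. So we must decide when
$f(p)\ge b(p,n)$. For $p=2$ both sides are $1/2$. For odd $p$,
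\[
pn\bigl(f(p)-b(p,n)\bigr)=\frac{n-1}p-\frac{n-p}2 .
\]
This is positive if $n=p+2$. Otherwise $n-p\ge4$, while $n<2p$ by Bertrand's
postulate, and the expression is negative.
\end{proof}

The first prime for which $f(p)$ fails is $7$. For $\pi=\{7,11\}$, the group
$\PSL(2,43)$ has no Hall $\pi$-subgroup, although
$\dd_\pi=9/77>59/539=f(7)$.

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
(i) If one of the two conditions holds, then $\Fr(7,3)$ or $\PSL(2,r)$ attains
$b(\pi)$. Suppose that neither holds, and put
$\beta=\frac12\bigl(\frac1p+\frac1{q+1}\bigr)$. By Lemma \ref{lem:Frob}, we
have $\Pro(\Fr(s,t))\le\beta$ for $s,t\in\pi$ with $\{s,t\}\ne\{p,q\}$. By
Proposition \ref{pro:simple} and Lemma \ref{lem:PSL2}, every simple group
outside $\cN_\pi$ has $\dd_\pi\le\max\{\beta,b^*(p,q)\}$. Proposition
\ref{pro:reduce} gives
\[
c(\pi)\le\max\bigl\{\beta,\ b^*(p,q),\ \Pro(\Fr(p,q)),\ \Pro(\Fr(q,p))\bigr\}.
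\]
Each of these four numbers is less than $b(\pi)$, the last two by Lemma
\ref{lem:Frob}.

(ii) The group $\PSL(3,4)$ has order $2^6\cdot3^2\cdot5\cdot7$. It has two
classes of elements of order $5$, two of order $7$, and no element of order
$35$. So it lies outside $\cN_\pi$ and has $\dd_\pi=5/35=1/7$.

For the upper bound we use Proposition \ref{pro:reduce} again. If $s,t\ge5$,
then
\[
\Pro(\Fr(s,t))\le g_t(2t+1)=\frac{t+2}{t(2t+1)}\le\frac7{55}<\frac17 .
\]
Suppose that $S\notin\cN_\pi$ is simple and $\dd_\pi(S)>1/7$.

Assume that $S$ is as in Proposition \ref{pro:simple}(b). Since
$b^*(5,11)=2/15<1/7$, we have $(s,t)=(5,7)$. If $e_7(S)\ge3$ or $e_5(S)\ge4$,
then Theorem \ref{thm:two} gives $\dd_\pi(S)\le5/35$. So $e_5(S)=3$ and
$e_7(S)=2$. The fixed subgroup of an automorphism of order $3$ of a $5$-group
has index congruent to $1$ modulo $3$, hence at least $25$. Counting orbits as
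in Lemma \ref{lem:one}, we get $\dd_5(S)\le(1+2/25)/3=9/25$. For
$Q\in\Syl_7(S)$ we have $k_5(\bC_S(Q))\le|S|_5/5$, because
$S\notin\cN_{\{5,7\}}$. Proposition \ref{pro:count} yields
\[
\dd_\pi(S)\le\dd_{\{5,7\}}(S)\le\frac17\left(\frac9{25}+\frac35\right)=\frac{24}{175}<\frac17,
\]
a contradiction.

Hence $S\cong\PSL(2,r)$ as in Proposition \ref{pro:simple}(a), with $r$ a
power of $2$ or $3$. By Lemma \ref{lem:PSL2}, the set
$\{(r-1)_\pi,(r+1)_\pi\}$ is $\{5,7\}$ or $\{5,11\}$. Both $2$ and $3$ have
order $4$ modulo $5$, and $r\equiv\pm1\pmod5$, so $r$ is a square. Then $r+1$
is divisible by none of $3,4,7,11$. It follows that $r+1\in\{5,10\}$. But then
$(r-1)_\pi=1$, the final contradiction.
\end{proof}

Theorem \ref{thm:infinite}(i) applies to many infinite sets. For sets of odd
primes it gives $c(\pi)=4/15$ whenever $(p,q)=(3,5)$, by taking $r=4$, and
$c(\pi)=5/21$ whenever $(p,q)=(3,7)$. With Theorems \ref{thm:main} and
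\ref{thm:infinite}(ii), this determines $c(\pi)$ for every set that omits at
most two primes.

We do not have a closed formula for $c(\pi)$ for the other infinite sets of
odd primes that fail the criterion in Theorem \ref{thm:infinite}(i).
Propositions \ref{pro:reduce} and \ref{pro:simple} do show that
\[
\lambda(\pi)\le c(\pi)\le\max\{\lambda(\pi),b^*(p,q)\},
\]
where $\lambda(\pi)$ is the supremum of the explicit numbers $\Pro(\Fr(s,t))$
for $s,t\in\pi$ and $\dd_\pi(\PSL(2,r))$ for $r$ as in Lemma \ref{lem:PSL2}.
Below $b^*(p,q)$ other simple groups can be extremal, as $\PSL(3,4)$ shows.

\begin{thebibliography}{99}

\bibitem{BFM} A. Beltr\'an, M.\,J. Felipe, G. Malle, A. Moret\'o, G. Navarro,
L. Sanus, R. Solomon and P.\,H. Tiep, Nilpotent and abelian Hall subgroups in
finite groups, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 2497--2513.

\bibitem{Atlas} J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton, R.\,A. Parker and
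R.\,A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{FG} J. Fulman and R.\,M. Guralnick, Bounds on the number and sizes of
conjugacy classes in finite Chevalley groups with applications to
derangements, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 3023--3070.

\bibitem{Gallagher} P.\,X. Gallagher, The number of conjugacy classes in a
finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{GR} R.\,M. Guralnick and G.\,R. Robinson, On the commuting
probability in finite groups, \emph{J. Algebra} \textbf{300} (2006), 509--528.

\bibitem{Gustafson} W.\,H. Gustafson, What is the probability that two group
elements commute?, \emph{Amer. Math. Monthly} \textbf{80} (1973), 1031--1034.

\bibitem{Hall} P. Hall, Theorems like Sylow's, \emph{Proc. London Math. Soc.}
(3) \textbf{6} (1956), 286--304.

\bibitem{HMM} N.\,N. Hung, A. Mar\'oti and J. Mart\'inez, Conjugacy classes of
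$\pi$-elements and nilpotent/abelian Hall $\pi$-subgroups,
\emph{Pacific J. Math.} \textbf{323} (2023), 185--204.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin,
1967.

\bibitem{Isaacs} I.\,M. Isaacs, \emph{Character theory of finite groups}, AMS
Chelsea, Providence, RI, 2006.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear algebraic groups and
finite groups of Lie type}, Cambridge University Press, Cambridge, 2011.

\bibitem{MN} A. Mar\'oti and H.\,N. Nguyen, On the number of conjugacy classes
of $\pi$-elements in finite groups, \emph{Arch. Math.} \textbf{102} (2014),
101--108.

\bibitem{Martinez} J. Mart\'inez, On the commuting probability of
$\pi$-elements in finite groups, arXiv:2307.09868.

\bibitem{Moreto} A. Moret\'o, Sylow numbers and nilpotent Hall subgroups,
\emph{J. Algebra} \textbf{379} (2013), 80--84.

\bibitem{Schroeder} C.\,A. Schroeder, Finite groups with many $p$-regular
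conjugacy classes, arXiv:2305.12905.

\bibitem{ST} S.\,D. Smith and A.\,P. Tyrer, On finite groups with a certain
Sylow normalizer I, II, \emph{J. Algebra} \textbf{26} (1973), 343--365 and
366--367.

\bibitem{TV} H.\,P. Tong-Viet, Conjugacy classes of $p$-elements and normal
$p$-complements, \emph{Pacific J. Math.} \textbf{308} (2020), 207--222.

\bibitem{Ward} H.\,N. Ward, On Ree's series of simple groups,
\emph{Trans. Amer. Math. Soc.} \textbf{121} (1966), 62--89.

\bibitem{Wielandt} H. Wielandt, Zum Satz von Sylow, \emph{Math. Z.}
\textbf{60} (1954), 407--408.

\end{thebibliography}

\end{document}
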